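\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{cmr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\PIC}{{\operatorname{\bf Pic}}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
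\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Nm}{\operatorname{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Families of Shafarevich-Tate elements of large order]
{Algebraic families of elements of large order in Shafarevich-Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G10; Secondary 11G30, 11G35, 11R29, 14H40, 14M25}
\keywords{Shafarevich-Tate group, Hasse principle, zero-cycle,
ideal class group, lattice polygon, Lefschetz pencil}

\maketitle

\section{Introduction}

We construct families of torsors of abelian varieties, parametrized by the
projective line over a number field, in which the Hasse principle fails for
the fiber above every point whose degree is not a multiple of a prescribed
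integer $n$. Colliot-Th\'el\`ene and Poonen~\cite{ctp} found such a family
over $\Q$, with $n=2$ and relative dimension~2. We allow any number field,
any $n$, and any relative dimension beyond a fixed power of $\log n$.

Let $j(n)$ be the least $J$ such that among any $J$ consecutive integers
there is one prime to $n$. Thus $j(n)=2$ if $n$ is a prime power, and
$j(n)=O((\log n)^2)$ in general, by a theorem of Iwaniec~\cite{iwaniec}.

\begin{theorem}
\label{main}
There is an absolute constant $c$ with the following property.
Let $k$ be a number field, and let $n \ge 2$ and
$g \ge c\, j(n)^2 (\log n)^7$ be integers.
Then one can find an open subscheme $U \subset \PP^1_k$ which contains every
closed point of degree not divisible by $n$, and dominant morphisms
$\pi_\A:\A \to \PP^1_k$ and $\pi_\X:\X \to \PP^1_k$ from smooth projective
geometrically integral $k$-varieties, such that
\begin{itemize}
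\item[(1)] $\A_U \to U$ is an abelian scheme of relative dimension $g$.
\item[(2)] $\X_U \to U$ is a torsor under $\A_U$.
\item[(3)] $\X(K) \to \PP^1(K)$ is surjective for every local field
  $K \supset k$.
\item[(4)] The degree of every zero-cycle on $\X$ is divisible by $n$.
  Moreover, if $s \in U$ is a closed point of degree $d$, then the order of
  $\X_s$ in $\Sha(\A_s)$ is a multiple of $n/\gcd(n,d)$.
\item[(5)] The fibers $\A_s$ for $s \in U(\kbar)$ are not all isomorphic.
\item[(6)] The geometric generic fiber of $\pi_\A$ has endomorphism
  ring $\Z$. In particular it is simple.
\end{itemize}
\end{theorem}

For $n=2$ no restriction on the dimension is needed.

\begin{theorem}
\label{two}
If $n=2$, then the conclusion of Theorem~\ref{main} holds for every number
field $k$ and every $g \ge 1$.
\end{theorem}

\begin{rems}
\hfill
\begin{enumerate}
\item The lower bound for $g$ in Theorem~\ref{main} is $O((\log n)^{11})$
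  for all $n$, and $O((\log n)^7)$ for prime powers.
  It does not depend on $k$.
\item The torsor that we construct for Theorem~\ref{main} is killed by $n$
  if $n$ is odd, and by $2n$ if $n$ is even. So for odd $n$, each fiber
  above a point of degree prime to $n$ has order exactly $n$.
\item One would like to have Theorem~\ref{main} for all $n \ge 2$ and all
  $g \ge 1$. For $n>2$ we do not prove this. The case $k=\Q$, $g=1$ would
  give elements of every prime order in Shafarevich-Tate groups of elliptic
  curves over $\Q$, and their existence is an open question even without
  the requirement that they move in a family
  (see \cite{flynnshnidman}, \cite{biswascreutz}).
\end{enumerate}
\end{rems}

The paper~\cite{ctp} also contains a family of plane cubics over $\Q$ whose
fibers above rational points violate the Hasse principle; an explicit one is
in~\cite{poonenexplicit}. Families of hyperelliptic curves with the same
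property were given by Nguyen~\cite{nguyen} over $\Q$, for genus $g>5$ not
divisible by~4, and by Huang and Liang~\cite{huangliang} over any number
field, for $g \equiv 1 \pmod 4$. Those statements concern the rational
fibers, whereas Theorem~\ref{two} covers all fibers of odd degree, in
genus~1 as well. We know of no earlier non-trivial family whose fibers are
shown to have order greater than~3 in $\Sha$. Individual absolutely simple
abelian varieties over $\Q$ with an element of given prime order $p$ in
$\Sha$ were obtained by Shnidman and Weiss~\cite{shnidmanweiss}, and in
dimension $p-1$ by Flynn and Shnidman~\cite{flynnshnidman}.

To prove Theorem~\ref{main}, we put $m=n$ or $2n$ and construct a pencil of
genus $g$ curves on a toric surface, carrying an \'etale $\mu_{m^2}$-cover.
The cover exists as soon as $m^2$ divides the numerator of a rational number
attached to the Newton polygon, and this numerator can be far larger than
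the genus. The scheme $\A_U$ comes from a quadratic twist of the resulting
$\mu_m$-cover of the jacobian, and $\X_U$ from an ideal class in the
quadratic extension. Condition~(4) is then a computation in the class group.
For Theorem~\ref{two} we use a pencil of curves on a Ch\^atelet surface.

Several ideas are borrowed. The plan of taking a pencil with integral
fibers, finding local points by the Weil bound, and repairing finitely many
places by a base change is that of~\cite{ctp}. Twisted $\mu_p$-covers of
jacobians are the torsors used in~\cite{flynnshnidman}. Our class group
computation is suggested by the description of the Artin pairing as a
Cassels-Tate pairing, due to Flach~\cite{flach} (see
also~\cite{morgansmith}), although we do not use that description.
Producing torsion from relations among a few points of a curve is the method
of Flynn~\cite{flynn}, and curves on which a product of simple functions is
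constant serve as a source of such relations in~\cite{liudejeu}.

A local field $K \supset k$ is a finite extension of a completion $k_v$,
archimedean or not; in the nonarchimedean case $\OO_K$ is its valuation
ring. The degree of a closed point is its degree over $k$, and
$\Sha(\A_s)$ is taken over the residue field of $s$. A subscript $U$ denotes
restriction to $U$. The constants $c_1,c_2,c_3$, and those implied by $O$,
$\ll$ and $\asymp$, are absolute.

\section{A family of twisted covers of jacobians}
\label{covers}

This section contains the proof of Theorem~\ref{main}.
Put $m=n$ if $n$ is odd and $m=2n$ if $n$ is even. Let $N=m^2$ and
$J=j(N)=j(n)$. We will use $J$ in the following way: if an arithmetic
progression of integers is not identically zero modulo any prime
$p \mid N$, then any $J$ consecutive terms include one prime to $N$.

\subsection{Lattice polygons}
\label{polygons}

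Call a convex lattice polygon $\Delta \subset \R^2$ {\em admissible} if it
is symmetric in both coordinate axes and has a horizontal edge and a
vertical edge. If these edges have lengths $2\alpha$ and $2\beta$, put
$\Delta_0=[-\alpha,\alpha] \times [-\beta,\beta]$. Write $|\Delta|$ for the
area, and let
$$W(u)=\max_{\ell \in \Delta} \langle \ell,u \rangle, \qquad
  \Delta^\circ=\{u \in \R^2: W(u) \le 1\}, \qquad
  \omega(\Delta)=\tfrac12 |\Delta^\circ|.$$
Let $u_0,\dots,u_r$ be outward normals, of any length, to the consecutive
edges from the right vertical one to the top horizontal one. The vertices of
$\Delta^\circ$ in the closed first quadrant are the $u_i/W(u_i)$, so
\begin{equation}
\label{omega}
  \omega(\Delta)=\sum_{i=0}^{r-1} \frac{\det(u_i,u_{i+1})}{W(u_i)W(u_{i+1})}.
\end{equation}
We want a small $\Delta$ for which $N$ divides the numerator of
$\omega(\Delta)$. We begin with a lemma on sums of unit fractions.

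\begin{lemma}
\label{sums}
Let $c_1$ be sufficiently large, and let $e$ be an integer with
$2^e \ge c_1 \log N$. Then there exist an integer $R \asymp 2^e$, an integer
$\Lambda \ll R^2$ with no prime factor greater than~3, an integer $\Pi$
prime to $N$ with $\log \Pi \asymp R$, and a list of $R$ divisors $d$ of
$\Lambda\Pi$, not necessarily distinct, all in $[\Lambda/12,\Lambda/2]$,
such that the sums of $\Lambda\Pi/d$ over sublists include $\Pi$ consecutive
integers.
\end{lemma}

\begin{proof}
For $0 \le i<e$, let $\rho_i$ be the least number of the form $2^i3^b$ which
is at least $2^e$. Then $\rho_i<3 \cdot 2^e$. The subset sums of the
$\rho_i$ meet every class modulo $2^e$, and are less than $3e2^e$. Let
$\mathcal R$ be the list consisting of the $\rho_i$ and $3e$ copies of
$2^e$. It follows that $3e2^e+z$ is the sum of a sublist of $\mathcal R$
whenever $0 \le z<2^e$.

Let $q_1,\dots,q_\nu$ be the primes in $(2^{e-2},2^{e-1})$ not dividing $N$,
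and let $\Pi$ be their product. The prime number theorem and the hypothesis
on $e$ give $e\nu \asymp \log \Pi \asymp 2^e$. Every integer in
$[\nu\Pi,(\nu+1)\Pi)$ has the form $\sum z_i\Pi/q_i$ with
$0 \le z_i<2q_i<2^e$. Indeed, choose $z_i \in [0,q_i)$ to get the right
class modulo $\Pi$. The deficit is $b\Pi$ with $1 \le b \le \nu$, and we add
$q_i$ to $z_i$ for $b$ values of $i$.

Now take $\Lambda=2^e\rho_0$, $R=4e\nu$, and the list of the numbers
$d=q_i\Lambda/\rho$ for $1 \le i \le \nu$ and $\rho$ in $\mathcal R$.
For these, $\Lambda\Pi/d=\rho\,\Pi/q_i$.
\end{proof}

\begin{lemma}
\label{polygon}
There is an admissible polygon $\Delta \subset 4\Delta_0$ with
$|\Delta| \ll J^2(\log N)^7$ such that $N$ divides the numerator of
$\omega(\Delta)$.
\end{lemma}

\begin{proof}
Fix a large constant $c_2$, and then a much larger constant $c_3$. Apply
Lemma~\ref{sums} with the least $e$ such that $2^e \ge c_3 \log N$, and
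index the list as $d_i$, $R<i \le 2R$. Choose a prime
$B \equiv 2 \pmod 3$ in $[8R^2,16R^2]$, and an integer $M$ prime to~6 in
$[c_2JR^2,2c_2JR^2]$. For $R \le i \le 2R+1$ put
$$a_i=(i,B-i^2), \qquad \tau_i=(1,-2i).$$
The $a_i$ are primitive vectors, $\det(\tau_i,a_i)=B+i^2$, and
$\det(a_i,a_{i-1})=B+i(i-1)$ is prime to~6. The numbers
$$\eta_i=\frac{6d_i}{M(B+i^2)} \qquad (R<i \le 2R)$$
are $O(1/M)$ and lie within a factor~9 of each other. After multiplying
$\Lambda$ and all the $d_i$ by one power of~2, we may assume that
$1/72 \le \eta_i \le 1/4$. We now have $\Lambda \ll MR^2$.

{\em Choice of the vertices.}
The vectors $b_i \in 6\Z^2$ with $\det(b_i,a_i)=6d_i$ form a coset of
$6\Z a_i$. They can be written $b_i=M\eta_i\tau_i+\theta a_i$, and $J$
consecutive ones have $0 \le \theta<6J$. Put $\ell_i^\pm=Ma_i \pm b_i$.
Choose $b_{R+1},\dots,b_{2R}$ in turn, each among these $J$ vectors, so that
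$\det(\ell_i^-,\ell_{i-1}^+)$ is prime to $N$ for $R+1<i \le 2R$.
To see that this is possible, let $p \mid N$. If $p \le 3$, the determinant
is congruent to $M^2\det(a_i,a_{i-1})$, so it is nonzero modulo $p$. If
$p>3$, then $p$ divides no $d_i$, so each pair $a_i,b_i$ is a basis of
$\F_p^2$. Hence $\ell_{i-1}^+$ is nonzero modulo $p$, and the values of
$\ell_i^-$ span $\F_p^2$ as $b_i$ runs through its coset. Thus the
determinants form a progression which is not identically zero modulo $p$.

Next choose a lattice point $\ell_R^+$ within $O(J)$ of $Ma_R$ as follows.
Take its second coordinate prime to $N$, and then take its first coordinate
so that $\det(\ell_{R+1}^-,\ell_R^+)$ is prime to $N$. This can be done
because $\ell_{R+1}^-$ is nonzero modulo each $p \mid N$. Likewise choose
$\ell_{2R+1}^-$ within $O(J)$ of $Ma_{2R+1}$ so that its first coordinate
and $\det(\ell_{2R+1}^-,\ell_{2R}^+)$ are prime to $N$.

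{\em Convexity.}
Given $I \subset \{R+1,\dots,2R\}$, consider the broken line
$$\ell_R^+,\ \ell_{R+1}^-,\ \ell_{R+1}^+,\ \dots,\
  \ell_{2R}^-,\ \ell_{2R}^+,\ \ell_{2R+1}^-,$$
with $(M+1)a_i$ inserted between $\ell_i^-$ and $\ell_i^+$ for each
$i \in I$. Set $\eta_R=\eta_{2R+1}=0$. After division by $M$, the vertices
are $a_i \pm \eta_i\tau_i$ and $a_i$, up to errors $O(JR/M)$ in the first
coordinate and $O(JR^2/M)$ in the second. Without the errors, the segments
containing $a_i$ for $R<i \le 2R$ have slope $-2i$, and the segment leading
from index $i$ to index $i+1$ has slope
$$-2i-\frac{1-2\eta_{i+1}}{1-\eta_i-\eta_{i+1}}
  \ \in\ \left[-2i-\tfrac32,\,-2i-\tfrac12\right].$$
All horizontal lengths are at least $1/72$, so the errors change the slopes
by $O(JR^2/M)=O(1/c_2)$. Also, $(M+1)a_i$ lies strictly above the segment
$[\ell_i^-,\ell_i^+]$, whose midpoint is $Ma_i$. Hence the broken line is
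strictly concave, with negative slopes, and lies in the open first quadrant.
The convex hull of its four reflections is an admissible polygon $\Delta^I$.
It lies in $[-3MR,3MR] \times [-MB,MB]$, and it has $\alpha=MR+O(J)$ and
$\beta \ge MB/3$. Thus $\Delta^I \subset 4\Delta^I_0$ and
$|\Delta^I| \ll M^2R^3 \ll J^2(\log N)^7$.

{\em Choice of $I$.}
Evaluate~\eqref{omega} for $I=\emptyset$. For the edge
$[\ell_i^-,\ell_i^+]$ use the normal obtained by rotating $b_i/6$; there
$W=Md_i$. For each other edge there is, by construction, an integral normal
at which $W$ is prime to $N$. No two edges of the first kind are adjacent.
So the denominator of $M\Lambda\Pi\,\omega(\Delta^\emptyset)$ is prime
to $N$.

Inserting $(M+1)a_i$ removes a triangle and its three reflections from the
polar polygon. In the coordinates
$(\langle a_i,u\rangle,\langle b_i,u\rangle)$, the triangle has vertices
$(\frac1M,0)$ and $(\frac1{M+1},\pm\frac1{M+1})$. Its area is therefore
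$1/(6d_iM(M+1)^2)$. It follows that
$$3M(M+1)^2\Lambda\Pi\;\omega(\Delta^I)
  =z-\sum_{i \in I}\frac{\Lambda\Pi}{d_i},$$
where $z$ is independent of $I$ and has denominator prime to $N$. Let
$N'=3M(M+1)^2\Lambda N$. Since $J \le N$, we have $N' \ll N^5R^{10}$, with a
constant independent of $c_3$. As $\log \Pi \asymp R$ and $c_3$ is large, we
get $N' \le \Pi$. By Lemma~\ref{sums}, some $I$ puts the right hand side in
$N'\Z_p$ for all $p \mid N$. Since $\Pi$ is prime to $N$, this gives
$\omega(\Delta^I) \in N\Z_p$ for all $p \mid N$.
\end{proof}

Fix such a $\Delta$. Let $e_0,\dots,e_{4r-1}$ be its edges, viewed as
vectors, in counterclockwise order. From now on let $u_i$ be the
{\em primitive} outward normals, with $u_0=(1,0)$ and $u_r=(0,1)$. We have
$e_{i+2r}=-e_i$, and $\Delta$ is the Minkowski sum of the segments
$[-e_l/2,e_l/2]$ for $0 \le l<2r$. In particular
$W=\frac12\sum_l|\langle e_l,\cdot\rangle|$. Sums and products over $l$ will
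always run over $0 \le l<2r$.

\begin{lemma}
\label{weights}
There exist integers $n_0,\dots,n_{2r-1}$ generating $\Z/N$, with
$n_0=n_r=0$, such that
$$\sum_l (n_i-n_l)\,|\langle e_l,u_i\rangle| \equiv 0 \pmod N
  \qquad\text{for } 0 \le i<2r.$$
\end{lemma}

\begin{proof}
Write $W_i=W(u_i) \in \Z$ and $\omega=\omega(\Delta)$. Define $\kappa_0=0$
and
$$\kappa_{i+1}=\kappa_i+\frac{\det(u_i,u_{i+1})}{W_iW_{i+1}},$$
so that $\kappa_r=\omega$ and $\kappa_{2r}=2\omega$. The rays through
$u_0,\dots,u_{2r}$ divide the upper half plane into cones. Let $\Psi$ be the
function which is linear on each cone and has $\Psi(u_i)=\kappa_iW_i$.
Evaluation at $u_i$ and $u_{i\pm1}$ shows that on the cones adjacent to
$u_i$,
\begin{equation}
\label{Psi}
  \Psi=\kappa_iW+\det(u_i,\cdot)/W_i.
\end{equation}
Let $\psi=\frac12\sum_l\kappa_l|\langle e_l,\cdot\rangle|$. For $0<i<2r$,
both $\psi-\kappa_iW$ and $\Psi-\kappa_iW$ are linear near $u_i$. Hence
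$\Psi-\psi$ is linear on the whole half plane.

The function $\psi$ is even, and it is linear near $u_0$ because
$\kappa_0=0$. So it is given by a linear form $\psi_0$ on the first cone and
by $-\psi_0$ on the last. On the last cone $W=\langle\ell,\cdot\rangle$ for
a vertex $\ell$ of $\Delta$. By~\eqref{Psi}, the linear form $\Psi-\psi$
equals both
$$\det(u_0,\cdot)/W_0-\psi_0 \qquad\text{and}\qquad
  2\omega\langle\ell,\cdot\rangle-\det(u_0,\cdot)/W_0+\psi_0.$$
It is therefore $\omega\langle\ell,\cdot\rangle$. Evaluating at $u_i$, we
find
$$\sum_l(\kappa_i-\kappa_l)\,|\langle e_l,u_i\rangle|
  =2\omega\langle\ell,u_i\rangle.$$

Let $\kappa$ generate the subgroup of $\Q$ spanned by
$\kappa_1,\dots,\kappa_{2r-1}$, and let $p \mid N$. The $u_i$ are nonzero
modulo $p$, and $u_0,u_r$ are independent modulo $p$. So some
$\det(u_i,u_{i+1})$ with $i<r$ is prime to $p$, and the $p$-adic valuation
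of $\kappa$ is at most~0. Thus the integer $\omega/\kappa=\kappa_r/\kappa$
is divisible by $N$. Take $n_l=\kappa_l/\kappa$ for $l \ne r$, and $n_r=0$.
\end{proof}

\begin{rem}
The octagon with vertices $(\pm4,\pm1)$ and $(\pm2,\pm3)$ has
$\omega=\frac1{20}+\frac1{15}=\frac7{60}$. The proof gives the weights
$(0,3,0,11)$, which satisfy the congruences modulo~7.
\end{rem}

\subsection{The curves and their covers}
\label{curves}

Assume that $g \ge 10^7|\Delta|$. By Lemma~\ref{polygon}, this follows from
the hypothesis of Theorem~\ref{main} for a suitable $c$. By Pick's formula,
the number of interior lattice points of $2\lambda\Delta$ is
$g_\lambda=4\lambda^2|\Delta|-\lambda b+1$, where $b$ counts the lattice
points on the boundary of $\Delta$. Let $\lambda$ be the least positive
integer with $g_\lambda \ge g$. Then $\lambda>1000$, and since
$|\Delta| \le 64\alpha\beta$,
\begin{equation}
\label{nodes}
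  0 \le g_\lambda-g<8\lambda|\Delta|<\lambda^2\alpha\beta.
\end{equation}

On the torus $\G_m^2$ over $\Q$, write $X^{(i,i')}=x^iy^{i'}$, and put
$$G_l=X^{\lambda e_l}-X^{-\lambda e_l}, \qquad
  D=\prod_{l \ne 0,r}G_l, \qquad h=\prod_l G_l^{n_l}.$$
For a Laurent polynomial $\phi$ supported in the interior of
$2\lambda\Delta_0$, consider the curve
\begin{equation}
\label{curve}
  D \cdot (G_0G_r+\phi)=1.
\end{equation}
Its Newton polygon is $2\lambda\Delta$, and $D\phi-1$ is supported in the
interior. So the polynomial along the edge with normal $\pm u_i$ is $G_i$
times a monomial, and has simple roots. Take the closure of the curve in a
smooth projective toric surface whose fan refines the normal fan of
$\Delta$. It has arithmetic genus $g_\lambda$, and it meets the boundary
transversally, in a finite set independent of $\phi$.

The function $h$ is invertible on the curve~\eqref{curve}. At a boundary
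point belonging to $\pm u_i$, the function $G_l$ has order
$-\lambda|\langle e_l,u_i\rangle|$ for $l \ne i$. If $i \ne 0,r$, then
$G_0G_r+\phi$ has the same order as $G_0G_r$, and~\eqref{curve} shows that
$G_i$ has order $\lambda\sum_l|\langle e_l,u_i\rangle|$. If $i=0$ or $r$,
then $n_i=0$. In both cases the order of $h$ is
\begin{equation}
\label{order}
  \lambda\sum_l(n_i-n_l)\,|\langle e_l,u_i\rangle| \equiv 0 \pmod N.
\end{equation}

We lower the genus to $g$ by imposing nodes. Choose $f_1(x)$ and $f_2(y)$ of
degrees $\lambda\alpha$ and $\lambda\beta$, with distinct nonzero rational
roots, so that $D$ has no zero on the grid $\Gamma=\{f_1=f_2=0\}$. Let
$X_0=x^{1-2\lambda\alpha}y^{1-2\lambda\beta}$. The allowed $\phi$ are the
products of $X_0$ with polynomials of bidegree at most
$(4\lambda\alpha-2,4\lambda\beta-2)$. They represent every class modulo
$(f_1^3,f_2^3)$, so their 2-jets along $\Gamma$ may be prescribed freely.
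By~\eqref{nodes}, there is a $\phi_0$ over $\Q$ for which the
curve~\eqref{curve} has ordinary nodes at $g_\lambda-g$ points of $\Gamma$,
passes smoothly through one further point $z_0 \in \Gamma$, and misses the
rest of $\Gamma$. The same holds for every $\phi$ in the affine space
$V=\phi_0+V_0$, where
$$V_0=\left\{X_0\,(f_1^3p_1+f_2^3p_2) :
  p_1,p_2 \text{ polynomials of total degree} \le 4\right\}.$$

Blow up the nodes on the toric surface. For $\phi \in V$ let $\C_\phi$ be
the strict transform of the closure of~\eqref{curve}. We obtain a flat
projective family $\C \to V$ of curves of arithmetic genus $g$, with a
section $z_0$. Let $\Omega$ be the complement of $\Gamma \cup \{D=0\}$ in
the torus. Every component of $\C_\phi$ meets $\Omega$, and every singular
point of $\C_\phi$ lies in $\Omega$. Multiply $h$ by a rational constant so
that $h(z_0)=1$. By~\eqref{order}, extracting an $N$-th root of $h$ defines
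an \'etale $\mu_N$-torsor $\T \to \C$, trivial along $z_0$.

\subsection{A general pencil}
\label{pencil}

For each $l \ne 0,r$, fix a point $o_l \in \G_m^2(\Q)$ at which $G_l$
vanishes and the other factors of $D$ do not. Let $\phi_1+t\phi_2$ be a
sufficiently general line in $V$, defined over $\Q$. Since $V_0$ has no base
point in the torus outside $\Gamma$, we have $\phi_2(o_l) \ne 0$ for all
such $l$. Write $\C_t$ and $\T_t$ for the fibers above $t \in \Aff^1$.

\begin{prop}
\label{geometry}
All geometric fibers $\T_t$ are integral. Some $\C_t$ has an ordinary node
as its only singularity. The geometric generic fiber of the pencil $\C_t$ is
smooth, and its jacobian has endomorphism ring $\Z$.
\end{prop}

\begin{proof}
We work over the complex numbers. On $\Omega$, equation~\eqref{curve} reads
$\phi=1/D-G_0G_r$. Given distinct $z,z' \in \Omega$, some linear combination
of $f_1^3$ and $f_2^3$ vanishes at neither. Multiplying it by polynomials of
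degree at most~4, we see that
\begin{itemize}
\item[$(*)$] the 2-jet at $z$ and the 1-jet at $z'$ of an element of $V_0$
  may be prescribed freely.
\end{itemize}
Hence the pairs $(z,\phi)$ with $\C_\phi$ singular at $z$ form a bundle $Z$
of affine spaces over $\Omega$, of dimension $\dim V-1$. A dimension count
using $(*)$ shows that for a general such pair, $z$ is an ordinary node and
is the only singularity. So the singular members of $\C \to V$ lie above an
irreducible hypersurface $V' \subset V$, and a general line meets $V'$ in
general points.

Bertini's theorem~\cite[Th\'eor\`eme~6.3]{jouanolou} says that if a morphism
from an irreducible variety to projective space has image of dimension at
least~2, then the preimage of a general hyperplane is irreducible. The cover
of $\Omega$ defined by $h^{1/N}$ is irreducible, because $h$ has order $n_l$
along $G_l=0$ and the $n_l$ generate $\Z/N$. So $\T_\phi$ is irreducible for
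general $\phi$. It is then irreducible for all $\phi \notin V'$, since $\T$
is smooth and proper over $V \setminus V'$. By $(*)$, the linear system of
members singular at a given $z$ defines an immersion of
$\Omega \setminus \{z\}$. So $\T_\phi$ is also irreducible for a general
point of each fiber of $Z \to \Omega$. The set of $\phi$ with $\T_\phi$
reducible is constructible, and we conclude that it is not dense in $V'$.
Its closure thus has codimension at least~2 in $V$, and a general line
misses it. Finally $\C_t$ is an irreducible divisor on a smooth surface,
and is smooth at $z_0$. So it is reduced, and so is $\T_t$.

Let $H=\HH_1(\C_t,\Q)$ for a smooth fiber, with its intersection form
$(\,,\,)$. By Zariski's theorem on general lines in a hypersurface
complement, the monodromy group $G$ of the pencil on $H$ is the image of
$\pi_1(V \setminus V')$. The latter group is generated by the conjugates of
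one small loop around $V'$. By the Picard-Lefschetz formula, $G$ is
generated by maps $x \mapsto x+\epsilon(x,\gamma)\gamma$, where
$\epsilon \ne 0$ is fixed and $\gamma$ runs over one $G$-orbit $O$.

The total space of the pencil is birational to the torus, since
\eqref{curve} is linear in $t$. The invariant classes in $\HH^1(\C_t,\Q)$
come from a smooth compactification of the total
space~\cite[4.1.1]{deligne}, so they vanish. Therefore $O$ spans $H$.
Moreover $O$ is not the union of two nonempty mutually orthogonal subsets.
For the span of either one would be $G$-stable, hence would contain $O$ and
equal $H$.

An endomorphism $u$ of the geometric generic jacobian commutes with a
subgroup of finite index in $G$, and so with $x \mapsto (x,\gamma)\gamma$
for each $\gamma \in O$. It follows that $u\gamma=u_\gamma\gamma$ and
$(ux,\gamma)=u_\gamma(x,\gamma)$ for a scalar $u_\gamma$. Thus
$u_\gamma=u_{\gamma'}$ whenever $(\gamma',\gamma) \ne 0$. By the previous
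paragraph $u$ is a scalar, necessarily an integer.
\end{proof}

\subsection{Descent on the fibers}
\label{descent}

Let $U_0 \subset \Aff^1_\Q$ be the open set above which the pencil is
smooth, and let $\J \to U_0$ be the relative jacobian. By geometric class
field theory, $\T$ is the pullback, along $z \mapsto [z-z_0]$, of an
extension
$$0 \to \mu_N \to \B \to \J \to 0.$$
Here $\B$ is an abelian scheme, because the fibers $\T_t$ are geometrically
connected. For a field $E \supset \Q$ and $t \in U_0(E)$, we have the
coboundary
$$\delta: \J_t(E) \to \HH^1(E,\mu_N)=E^*/E^{*N}.$$
For $z \in \C_t(E)$, it sends $[z-z_0]$ to the class of the fiber of $\T$ at
$z$. If $z$ lies in the torus, this is the class of $h(z)$.

\begin{lemma}
\label{local}
There is a finite set $S$ of primes such that the following hold for every
prime $p$ and every finite extension $K$ of $\Q_p$.
\begin{enumerate}
\item If $p \notin S$ and $t \in U_0(K) \cap \OO_K$, then
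  $\delta(\J_t(K))$ is the image of $\OO_K^*$.
\item Every class in $K^*/K^{*N}$ lies in $\delta(\J_t(K))$ for some
  $t \in U_0(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{geometry}, for suitable $S$ the pencil extends to a flat
projective family over $\Aff^1_{\Z[1/S]}$, on which $\T$ extends to an
\'etale $\mu_N$-torsor with geometrically integral fibers over the base.
These fibers have arithmetic genus $N(g-1)+1$. By the Weil bound we may
enlarge $S$ so that every geometrically integral projective curve of this
arithmetic genus, over a finite field of characteristic outside $S$, has a
smooth rational point.

Let $p$ and $t$ be as in~(1). A point $z$ of $\C_t$ over a finite extension
$K'/K$ extends to an $\OO_{K'}$-point, so the fiber of $\T$ at $z$ is
represented by a unit. Since $\C_t$ has a rational point, $\J_t(K)$ is
generated by the traces of such classes $[z-z_0]$, and $\delta$ takes traces
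to norms. This gives one inclusion. Conversely, the twist of $\T_t$ by any
unit has a smooth point over the residue field, and hence a $K$-point. So
every unit class is the fiber of $\T$ at some $z \in \C_t(K)$.

For~(2), note that
$$\frac1t=\frac{D\phi_2}{1-D(G_0G_r+\phi_1)}$$
is regular at $o_l$, and is a local equation there for the smooth curve
$G_l=0$. Take a $\Q$-line through $o_l$ transverse to that curve. For
$t \in K$ with $|t|$ large, the inverse function theorem gives a point
$z_l(t) \in \C_t(K)$ on the line, tending to $o_l$ as $|t| \to \infty$.
Then $h(z_l(t))\,t^{n_l}$ tends to a limit $h_l \in K^*$. Choose integers
$i_l$, for $l \ne 0,r$, with $\sum i_ln_l \equiv -1 \pmod N$. For $|t|$
large we have $t \in U_0(K)$ and
$$\delta\Big(\sum i_l\,[z_l(t)-z_0]\Big)=t\prod h_l^{i_l}.$$
Every class modulo $K^{*N}$ contains elements $t$ with $|t|$ arbitrarily
large.
\end{proof}

\subsection{The torsor attached to an ideal class}
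\label{torsor}

Yamamoto~\cite[Theorem~1]{yamamoto} proved that, given a positive integer
and a finite set of primes, there are infinitely many imaginary quadratic
fields in which these primes are inert and which have an ideal class of the
given order. Choose such a field $F_0 \not\subset k$ for the integer
$m[k:\Q]$ and the set $S$. Let $F=kF_0$, and let $\sigma$ generate
$\Gal(F/k)$.

Compose a character of $\Cl(F_0)$ of order $m[k:\Q]$ with the norm from $F$.
The image of the norm contains all $[k:\Q]$-th powers, so the composite has
order divisible by $m$. A multiple of it is a character
$$\chi:\Cl(F) \to \Q/\Z$$
of order exactly $m$. Complex conjugation acts on $\Cl(F_0)$ by inversion,
so $\chi \circ \sigma=-\chi$. The primes of $F_0$ above $S$ are principal,
so $\chi$ vanishes on the primes of $F$ above $S$.

Choose an ideal $\fa$ of $F$, prime to $S$, with $\chi(\fa)=1/m$. Every ray
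class of $F$ contains infinitely many primes which are split over $k$. So
there are such a prime $\fq$, not above $S$, and an element $a \in F^*$,
such that
$$(a)=\fa^m\fq, \qquad
  a \in F_w^{*m} \text{ for all } w \text{ above } S.$$
Then $\chi(\fq)=\chi(\sigma\fq)=0$. Let $v_0$ be the place of $k$ below
$\fq$.

From now on we regard $U_0$, $\J$ and $\B$ as defined over $k$. The isogeny
$\B/\mu_m \to \J$ has kernel $\mu_N/\mu_m \cong \mu_m$, and its coboundary
is $\delta$ modulo $m$-th powers. Let $\A^0 \to U_0$ be the quadratic twist
of $\B/\mu_m$ by $F/k$. It contains the quadratic twist $\mu_m'$ of $\mu_m$.
Over $F$ we identify $\A^0$ with $\B/\mu_m$, and $\mu_m'$ with $\mu_m$. Let
$\xi \in \HH^1(k,\mu_m')$ be the corestriction of
$a \in F^*/F^{*m}=\HH^1(F,\mu_m')$, and let $\X^0 \to U_0$ be the
$\A^0$-torsor induced by $\xi$. Because of the twist, the restriction of
$\xi$ to $F$ is $a/\sigma a$. Hence for a field $E \supset F$, a point
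$t \in U_0(E)$ and an integer $i$,
\begin{equation}
\label{criterion}
  i\,[\X^0_t]=0 \text{ in } \HH^1(E,\A^0_t)
  \quad\Longleftrightarrow\quad
  (a/\sigma a)^i \in \delta(\J_t(E))\,E^{*m}.
\end{equation}

\begin{lemma}
\label{soluble}
Let $\Sigma$ consist of $v_0$ and the archimedean places of $k$. Then
$\X^0(k_v) \ne \emptyset$ for $v \in \Sigma$. If $v \notin \Sigma$, $K/k_v$
is finite and $t \in U_0(K) \cap \OO_K$, then $\X^0_t(K) \ne \emptyset$.
\end{lemma}

\begin{proof}
If $v$ is archimedean or lies above $S$, then $a$ is an $m$-th power at each
place of $F$ above $v$, so $\xi$ vanishes over $k_v$. For $v=v_0$ we have
$k_v=F_\fq$, and we apply Lemma~\ref{local}(2) and~\eqref{criterion}. For
any other $v$, the element $a$ is a unit times an $m$-th power in each
factor $K'$ of $K \otimes_k F$. By Lemma~\ref{local}(1), its image in
$\HH^1(K',\A^0_t)$ is zero. The class of $\X^0_t$ is the sum of the
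corestrictions of these images.
\end{proof}

\subsection{Base change by a norm form}
\label{basechange}

The base change in~\cite{ctp} sends $\PP^1(k_v)$ into a small disc, for
finitely many $v$. We must deal with all finite extensions of $k_v$ at once.
We arrange that a point can leave the disc only if its field of definition
contains a given field $L$. Embeddings of $L$ are understood to be over $k$.

\begin{prop}
\label{norm}
Let $U_0 \subset \Aff^1_k$ be a dense open subscheme, $Y \to U_0$ a smooth
morphism, $L/k$ a finite Galois extension, and $\Sigma$ a finite set of
places containing the archimedean ones. Assume that
\begin{itemize}
\item[(a)] $Y \to U_0$ has a section over $L$, and $\Gal(L/k)$ has an
  element of order divisible by $n$;
\item[(b)] $Y(k_v) \ne \emptyset$ for $v \in \Sigma$;
\item[(c)] $Y_t(K) \ne \emptyset$ whenever $v \notin \Sigma$, $K/k_v$ is
  finite and $t \in U_0(K) \cap \OO_K$.
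\end{itemize}
Then there is a non-constant morphism $f:\PP^1_k \to \PP^1_k$ such that,
with $U=f^{-1}(U_0)$,
\begin{itemize}
\item[(i)] if $v \notin \Sigma$, $K/k_v$ is finite and $L$ does not embed in
  $K$, then $f(\PP^1(K)) \subset \OO_K$;
\item[(ii)] $Y_{f(s)}(K) \ne \emptyset$ for every local field $K \supset k$
  and every $s \in U(K)$;
\item[(iii)] $U$ contains every closed point of degree not divisible by $n$.
\end{itemize}
\end{prop}

\begin{proof}
By the Chebotarev density theorem there are places $v_1,v_2 \notin \Sigma$
such that the local degree of $L$ at $v_1$ is divisible by $n$, and $v_2$
splits completely in $L$. Put $\Sigma'=\Sigma \cup \{v_1\}$. For
$v \in \Sigma$ let $t_v$ be the image of a point of $Y(k_v)$. Let $t_{v_1}$
be any integral element of $U_0(k_{v_1})$. Choose $0<\epsilon<1$ so that,
for $v \in \Sigma'$, the disc $|t-t_v|<\epsilon$ in $\kbar_v$ lies in $U_0$.
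For $v \in \Sigma$, the implicit function theorem gives a section of $Y$
near $t_v$ by convergent power series over $k_v$. After shrinking
$\epsilon$, we then have $Y_t(k_v(t)) \ne \emptyset$ for all $t$ in the
disc.

Let $\Theta(s)$ be the minimal polynomial of an integral generator of $L/k$,
and let $d$ be its discriminant. Suppose that $L$ does not embed in the
local field $K$, so that $\Theta$ has no root in $K$. If $K=\R$, then
$|\Theta|$ has a positive lower bound on $K$. If $K$ is nonarchimedean, then
$|\Theta(s)| \ge |d|^2$ for all $s \in K$. For otherwise $s$ is integral.
As $d$ is an integral combination of $\Theta$ and $\Theta'$, we then get
$|\Theta'(s)| \ge |d|$, and Hensel's lemma produces a root.

By strong approximation away from $v_2$, there are $t_1 \in k$ and
$t_2 \in k^*$, integral outside $\Sigma' \cup \{v_2\}$, with $t_1-t_v$ and
$t_2$ as small as we like at each $v \in \Sigma'$. Put
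$$f(s)=t_1+\frac{t_2d^2}{\Theta(s)}.$$
Let $K/k_v$ be a finite extension in which $L$ does not embed; in particular
$v \ne v_2$. Then $f(\PP^1(K))$ lies in the disc around $t_v$ if
$v \in \Sigma'$, and lies in $\OO_K$ if $v \notin \Sigma$. This proves~(i).
It also proves~(ii) for such $K$, and for the other $K$ we use~(a).

If the degree of a closed point $s$ is not divisible by $n$, then its
residue field has a completion $K$ above $v_1$ with $n \nmid [K:k_{v_1}]$.
Then $L$ does not embed in $K$, so $f(s)$ lies in the disc around $t_{v_1}$.
This proves~(iii).
\end{proof}

Let $F_\chi/F$ be the unramified cyclic extension of degree $m$
corresponding to $\chi$. Let $L$ be a finite Galois extension of $k$
containing $F_\chi$ and an $m$-th root of $a/\sigma a$. By
Lemma~\ref{soluble}, Proposition~\ref{norm} applies to $Y=\X^0$. Let $\A_U$
and $\X_U$ be the pullbacks of $\A^0$ and $\X^0$ by $f$. By Hironaka's
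theorem, they are the restrictions to $U$ of smooth projective geometrically
integral varieties $\A$ and $\X$ mapping to $\PP^1_k$.

Conditions (1) and~(2) of Theorem~\ref{main} hold by construction. The image
of $\X(K)$ is compact, and contains the dense subset $U(K)$ of $\PP^1(K)$
by~(ii). This gives~(3). Condition~(6) follows from
Proposition~\ref{geometry}, as it is unaffected by isogeny.

Suppose that~(5) fails. Then the $\J_t$ for $t \in U_0(\kbar)$ are quotients
of one abelian variety by subgroups of order $m$. An abelian variety has
only finitely many principal polarizations up to
isomorphism~\cite{narasimhannori}, so the moduli map of $\J$ is constant.
Then the generic jacobian has potentially good reduction everywhere. But at
an irreducible nodal fiber it has semi-abelian reduction with nonzero toric
part. This proves~(5).

\subsection{The obstruction in the class group}

It remains to prove~(4). We claim that if $E_0/k$ is finite, $s \in U(E_0)$,
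and $i[\X_s]=0$ in $\HH^1(E_0,\A_s)$, then $n$ divides $i[E_0:k]$.

Let $E=E_0F$ and $t=f(s)$. By~\eqref{criterion} there is a $y \in E^*$ such
that
$$(a/\sigma a)^i\,y^m \in \delta(\J_t(E)).$$
Put $\chi_E=\chi \circ \Nm_{E/F}$ and $\fb=\fa/\sigma\fa$. Let $w$ be a
prime of $E$ with $\chi_E(w) \ne 0$. Then $w$ lies neither above $S$ nor
above $v_0$. Also $w$ does not split completely in $EF_\chi$, so the Galois
extension $L$ does not embed in $E_w$. By Proposition~\ref{norm}(i), $t$ is
integral at $w$. Lemma~\ref{local}(1) now gives
$$im\,w(\fb)+m\,w(y) \equiv 0 \pmod{m^2}.$$
So every prime on which $\chi_E$ is nonzero occurs in the fractional ideal
$y\fb^i\OO_E$ with exponent divisible by $m$. Therefore
$$0=\chi_E(y\fb^i\OO_E)=i\,[E:F]\,\chi(\fb)=\frac{2i\,[E:F]}{m}
  \quad\text{in } \Q/\Z.$$
Since $2/m$ has order $n$, and $[E:F]$ divides $[E_0:k]$, the claim follows.

Taking for $E_0$ the residue field of $s$ gives the second assertion of~(4).
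If $\X$ had a closed point of degree not divisible by $n$, its image in
$\PP^1_k$ would lie in $U$, and the claim with $i=1$ would fail for its
residue field. Theorem~\ref{main} is proved.

\section{A family of hyperelliptic curves}
\label{hyperelliptic}

We turn to Theorem~\ref{two}. Fix $k$ and $g \ge 1$. Of the preceding
section we need only Proposition~\ref{norm} and the arguments for (3)
and~(5) which follow it, so we reuse its letters.

\subsection{Ch\^atelet surfaces without points of odd degree}

Poonen~\cite[Proposition~5.1]{poonenchatelet} constructed, over any number
field $k$, an element $a \in k^*$ and a separable quartic $P \in k[x]$ such
that the smooth projective conic bundle $V$ given by
$$y^2-az^2=P(x)$$
has points over every completion of $k$, but not over $k$. In particular $a$
is not a square. Write $P(x)=q(1,x,x^2)$ for a quadratic form $q$, and
define $V' \subset \PP^4_k$ by
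$$x_0x_2=x_1^2, \qquad y^2-az^2=q(x_0,x_1,x_2).$$
Apart from two points with field of definition $k(\sqrt a)$, the surface
$V'$ is isomorphic to an open subset of $V$. So $V'(k)=\emptyset$. By the
theorems of Amer-Brumer~\cite{brumer} and Springer, two quadratic forms with
a common non-trivial zero over an extension of odd degree have one over $k$.
Hence $V'$ has no closed point of odd degree.

\subsection{A pencil on the surface}

For $R \in k[x]$ of degree $g+1$, the fibers of the function $z-R(x)$ on $V$
are the curves
$$y^2=\Phi_t(x), \qquad \Phi_t=P+a(R+t)^2.$$

\begin{lemma}
\label{morse}
Let $R$ be sufficiently general. Then for each $t \in \kbar$, the polynomial
$\Phi_t$ has degree $2g+2$, is not a square in $\kbar[x]$, and has no root
of multiplicity greater than~2. Some $\Phi_t$ has a double root. If
$g \ge 2$, the Galois group of $\Phi_t$ over $k(t)$ is $S_{2g+2}$.
\end{lemma}

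\begin{proof}
The leading coefficient of $\Phi_t$ does not depend on $t$, which gives the
assertion about the degree. If $P+aR^2=Y^2$, then
$P=(Y-\sqrt a R)(Y+\sqrt a R)$, so $R$ lies in a set of dimension at most~1.
The translates of these $R$ by constants form a set of dimension at most~2,
in a space of dimension $g+2 \ge 3$. A general $R$ avoids it.

The roots of $\Phi_t$, with multiplicities, form the fiber above $t$ of the
function $\tau=w-R(x)$ on the genus~1 curve $aw^2=-P(x)$. This function has
degree $2g+2$, with two poles of order $g+1$. By the Hurwitz formula it has
a critical point which is not a pole. Points with $w=0$ are not critical,
and at the other affine points $x$ is a local parameter. Having a degenerate
critical point at a given such point imposes two independent linear
conditions on $R$. So for general $R$ there is none.

Two critical points with the same value of $\tau$ have different
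$x$-coordinates. If $g+1 \ge 3$, requiring this of a given pair of points
imposes three independent linear conditions on $R$. So for general $R$ the
finite critical values are distinct. The geometric monodromy group of $\tau$
is then transitive and generated by transpositions, so it is $S_{2g+2}$.
\end{proof}

Fix such an $R$. Let $U_0 \subset \Aff^1_k$ be the open set where $\Phi_t$
is separable, and let $\C \to U_0$ be the smooth projective family of genus
$g$ curves $y^2=\Phi_t(x)$. Zarhin~\cite{zarhin} showed that in
characteristic zero, a hyperelliptic jacobian has geometric endomorphism
ring $\Z$ if the defining polynomial has degree at least~5 and full
symmetric Galois group. For $g \ge 2$ this applies to the generic jacobian
of $\C$. For every $g$, Lemma~\ref{morse} shows that the pencil has an
irreducible nodal fiber. So for $g=1$ the $j$-invariant is non-constant, and
again the geometric endomorphism ring is $\Z$.

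\subsection{Local and global points}

We check the hypotheses of Proposition~\ref{norm} for $Y=\C$ and $n=2$. Let
$L/k$ be a finite Galois extension containing $\sqrt a$ and a root $\theta$
of $P$. It has even degree, and $(\theta,\sqrt a\,(R(\theta)+t))$ is a
section over $L$. This gives~(a). The surface $\C$ is birational to $V$, and
$V(k_v)$ is Zariski dense in $V$, so (b) holds at every place.

By Lemma~\ref{morse}, for almost all $v$ and for every integral
$t \in \kbar_v$, the reduction of $\Phi_t$ has degree $2g+2$ and is not a
square over the algebraic closure of the residue field. For such $v$ of odd
residue characteristic, the reduced curve $y^2=\Phi_t(x)$ is geometrically
integral. Once the residue field is large in terms of $g$, the Weil bound
and Hensel's lemma give a point as required in~(c). Let $\Sigma$ consist of
the remaining places.

Let $f$ and $U$ be given by Proposition~\ref{norm}. Let $\A_U$ and $\X_U$ be
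the pullbacks of $\PIC^0_{\C/U_0}$ and $\PIC^1_{\C/U_0}$, and compactify
them as in Section~\ref{basechange}. Conditions (1), (2) and~(6) are now
clear. Each curve $\C_{f(s)}$ with $s \in U(K)$ has a $K$-point, so (3)
and~(5) follow as in Section~\ref{basechange}.

Finally, suppose that $[E:k]$ is odd, $s \in U(E)$, and
$\X_s(E) \ne \emptyset$. Then the curve $C=\C_{f(s)}$ over $E$ has a
Galois-invariant divisor class of degree~1. The obstruction to representing
it by an $E$-rational divisor lies in $\Br(E)$. It vanishes at every place,
since $C$ has points over all completions of $E$, and hence it is zero. So
$C$ has a closed point of odd degree. The rational map
$(x,y) \mapsto (x,y,R(x)+f(s))$ extends to a morphism from $C$ to
$V' \times_k E$, and we obtain a closed point of odd degree on $V'$. This is
a contradiction.

Since $U$ contains all closed points of odd degree, $\X$ has no closed point
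of odd degree. The torsor $\X_U$ is killed by~2, because the curves are
double covers of the line. So $\X_s$ has order exactly~2 when $s$ has odd
degree. This proves~(4), and Theorem~\ref{two}.

\begin{thebibliography}{99}

\bibitem{biswascreutz}
M.~Biswas and B.~Creutz,
Arbitrary finite subgroups of Tate-Shafarevich groups over function fields,
arXiv:2612.19829.

\bibitem{brumer}
A.~Brumer,
Remarques sur les couples de formes quadratiques,
{\em C. R. Acad. Sci. Paris S\'er. A} {\bf 286} (1978), 679--681.

\bibitem{ctp}
J.-L.~Colliot-Th\'el\`ene and B.~Poonen,
Algebraic families of nonzero elements of Shafarevich-Tate groups,
{\em J. Amer. Math. Soc.} {\bf 13} (2000), 83--99.

\bibitem{deligne}
P.~Deligne,
Th\'eorie de Hodge II,
{\em Publ. Math. IH\'ES} {\bf 40} (1971), 5--57.

\bibitem{flach}
M.~Flach,
A generalisation of the Cassels-Tate pairing,
{\em J. Reine Angew. Math.} {\bf 412} (1990), 113--127.

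\bibitem{flynn}
E.~V.~Flynn,
Sequences of rational torsions on abelian varieties,
{\em Invent. Math.} {\bf 106} (1991), 433--442.

\bibitem{flynnshnidman}
E.~V.~Flynn and A.~Shnidman,
Arbitrarily large $p$-torsion in Tate-Shafarevich groups,
with an appendix by T.~Fisher, arXiv:2209.08088.

\bibitem{huangliang}
K.~Huang and Y.~Liang,
Hasse principle violation for algebraic families of del Pezzo surfaces of
degree~4 and hyperelliptic curves of genus congruent to 1 modulo~4,
arXiv:2312.11204.

\bibitem{iwaniec}
H.~Iwaniec,
On the problem of Jacobsthal,
{\em Demonstratio Math.} {\bf 11} (1978), 225--231.

\bibitem{jouanolou}
J.-P.~Jouanolou,
{\em Th\'eor\`emes de Bertini et applications},
Progr. Math. {\bf 42}, Birkh\"auser, 1983.

\bibitem{liudejeu}
H.~Liu and R.~de~Jeu,
On $K_2$ of certain families of curves,
{\em Int. Math. Res. Not.} (2015), 10929--10958.

\bibitem{morgansmith}
A.~Morgan and A.~Smith,
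Field change for the Cassels-Tate pairing and applications to class groups,
arXiv:2206.13403.

\bibitem{narasimhannori}
M.~S.~Narasimhan and M.~V.~Nori,
Polarisations on an abelian variety,
{\em Proc. Indian Acad. Sci. Math. Sci.} {\bf 90} (1981), 125--128.

\bibitem{nguyen}
Nguyen Ngoc Dong Quan,
Algebraic families of hyperelliptic curves violating the Hasse principle,
arXiv:1407.7207.

\bibitem{poonenexplicit}
B.~Poonen,
An explicit algebraic family of genus-one curves violating the Hasse
principle,
{\em J. Th\'eor. Nombres Bordeaux} {\bf 13} (2001), 263--274.

\bibitem{poonenchatelet}
B.~Poonen,
Existence of rational points on smooth projective varieties,
{\em J. Eur. Math. Soc.} {\bf 11} (2009), 529--543.
(The result used here is Proposition~4.1 in the December 2007 version of
arXiv:0712.1782.)

\bibitem{shnidmanweiss}
A.~Shnidman and A.~Weiss,
Elements of prime order in Tate-Shafarevich groups of abelian varieties
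over $\Q$, arXiv:2106.14096.

\bibitem{yamamoto}
Y.~Yamamoto,
On unramified Galois extensions of quadratic number fields,
{\em Osaka J. Math.} {\bf 7} (1970), 57--76.

\bibitem{zarhin}
Yu.~G.~Zarhin,
Hyperelliptic Jacobians without complex multiplication,
{\em Math. Res. Lett.} {\bf 7} (2000), 123--132.

\end{thebibliography}

\end{document}
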